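# The Fischer–Muszély equation on an arbitrary cone: general solution and best stability constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be any convex cone in a real normed space. We determine all surjections $T$ from an arbitrary semigroup onto $C$ that satisfy $\|T(ab)\|=\|Ta+Tb\|$. They are all additive if and only if the functions $u\mapsto\|u+w\|$, $w\in C$, separate the points of $C$. For commutative domains we find the best Hyers–Ulam constant of every cone in a Banach space. For $C^*$-algebras and JB-algebras, the bounds $3\varepsilon$ and $9\varepsilon$ of Hatori and Oi are replaced by the optimal bounds $\varepsilon$ and $3\varepsilon$. We also prove a sharp theorem for the midpoint equation on arbitrary convex domains. Throughout, surjectivity is weakened to asymptotic density of the range.

## 1. Introduction

Let $S$ be a semigroup, written multiplicatively, and let $Y$ be a real normed space. For $\varepsilon\ge0$, a map $T\colon S\to Y$ is an *$\varepsilon$-FM map* if
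$$
\bigl|\,\|T(ab)\|-\|Ta+Tb\|\,\bigr|\le\varepsilon\qquad(a,b\in S).
$$
For $\varepsilon=0$ this is the equation of Fischer and Muszély [3], and we call $T$ an *FM map*. We call $T$ *additive* if $T(ab)=Ta+Tb$ for all $a,b$. Cones are regarded as semigroups under addition.

### Known results

Tabor [10] proved that a surjective FM map from a group onto a Banach space is additive, and that the equation is stable in that setting. Molnár asked whether surjective FM maps between positive cones of $C^*$-algebras are additive. Hirota [5] proved this for commutative algebras; see also [9].

Hirota and Oppekepenguin [6, Theorem 2.1] proved that a bijective FM map between the positive cones of unital $C^*$-algebras has the form $T(e)^{1/2}J(\cdot)T(e)^{1/2}$, where $J$ is a Jordan $*$-isomorphism. They also raised the additivity question for ordered Banach spaces, and recalled that additivity fails for certain $L^1$-spaces [6, §1].

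The strongest results on positive cones that we know of are due to Hatori and Oi [4]. For JB-algebras $A$ and $B$, which include the self-adjoint parts of all $C^*$-algebras, they proved the following.

* Every surjective FM map $A_+\to B_+$ is additive [4, Theorem 1.1]. This settles Molnár's problem.
* For every surjective $\varepsilon$-FM map $T\colon A_+\to B_+$ there is a positive linear map $L$ with $\|Ta-La\|\le3\varepsilon$, and $\|T(a+b)-Ta-Tb\|\le9\varepsilon$ [4, Theorem 5.2]. Optimality is not decided there.
* The exact equation $\|T(\frac{a+b}2)\|=\|\frac{Ta+Tb}2\|$ is solved for surjections $A_+\to B_+$ [4, Corollary 4.3]. It is also treated on positive invertible cones, which answers the closing question of [6].

### New results

A *cone* is a nonempty set $C\subset Y$, $C\ne\{0\}$, with $C+C\subset C$ and $tC\subset C$ for all $t>0$. It need not be closed or pointed, it need not contain $0$, and $C=Y$ is allowed. Put $E=C-C$ and
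$$
|u-v|_C=\sup_{w\in C}\bigl|\,\|u+w\|-\|v+w\|\,\bigr|\qquad(u,v\in C).
$$
Lemma 6 shows that this is a well-defined seminorm on $E$. It is at most $\|\cdot\|$, and it equals $\|\cdot\|$ on $C$.

We call $C$ *separating* if $|\cdot|_C$ is a norm. Explicitly, this means that for $u,v\in C$,
$$
\|u+w\|=\|v+w\|\ \text{ for all } w\in C\quad\Longrightarrow\quad u=v .
$$
Let $\kappa(C)\in[1,\infty]$ be the least constant $\kappa$ such that $\|z\|\le\kappa|z|_C$ on $E$, with $\kappa(C)=\infty$ if there is no finite one.

A set $R\subset C$ is *asymptotically dense* if for each $w\in C$ there are $r_n\in R$ and $t_n\to\infty$ with $r_n/t_n\to w$. This holds if $R$ is dense in $C$, and also if all points of $C$ lie within a fixed distance of $R$.

**Theorem 1.** *Let $S$ be any semigroup and $C$ any cone. If $T\colon S\to C$ is an $\varepsilon$-FM map with asymptotically dense range, then*
$$
\Bigl|\,T(a_1\cdots a_k)-\sum_{i=1}^kTa_i\,\Bigr|_C\le(k+1)\varepsilon\qquad(k\ge2,\ a_1,\dots,a_k\in S).
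$$
*For each $k$, the constant $k+1$ is optimal.*

*In particular, a map $T\colon S\to C$ with asymptotically dense range is an FM map if and only if it is additive modulo the subspace $\{z\in E:|z|_C=0\}$.*

The next theorem answers the question of [6] about ordered Banach spaces.

**Theorem 2.** *For a cone $C$, the following are equivalent.*

1. *$C$ is separating.*
2. *Every FM map from a semigroup into $C$ with asymptotically dense range is additive.*
3. *Every bijective FM map $C\to C$ is additive.*

The best stability constant of $C$ is exactly $\kappa(C)$, in the following sense.

**Theorem 3.** *Let $C$ be a cone in a Banach space $Y$.*

(a) *Suppose that $\kappa(C)<\infty$, that $S$ is commutative, and that $T\colon S\to C$ is an $\varepsilon$-FM map with asymptotically dense range. Then there is a unique additive map $L\colon S\to Y$ with $T-L$ bounded. It takes values in $\overline C$, and*
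$$
\|Ta-La\|\le\kappa(C)\,\varepsilon\qquad(a\in S).
$$

(b) *If $0<K<\kappa(C)\le\infty$ and $\varepsilon>0$, there is a continuous surjective $\varepsilon$-FM map $C\times[0,\infty)\to C$ whose uniform distance from every additive map exceeds $K\varepsilon$.*

For the midpoint equation, the domain need not be closed under addition.

**Theorem 4.** *Let $D$ be a subset of a real vector space that is closed under taking midpoints, and let $C$ be any cone. Suppose that $T\colon D\to C$ has asymptotically dense range and*
$$
\Bigl|\,\bigl\|T\bigl(\tfrac{a+b}2\bigr)\bigr\|-\bigl\|\tfrac{Ta+Tb}2\bigr\|\,\Bigr|\le\varepsilon\qquad(a,b\in D).\tag{1}
$$
*Then*
$$
\bigl|\,T\bigl(\tfrac{a+b}2\bigr)-\tfrac{Ta+Tb}2\,\bigr|_C\le4\varepsilon\qquad(a,b\in D),
$$
*and the constant $4$ is optimal. In particular, $T$ preserves midpoints if $\varepsilon=0$ and $C$ is separating.*

In Section 6 we show that $\kappa=1$ for whole spaces and for the positive cones of order unit spaces and JB-algebras. For the positive cones of commutative and noncommutative $L^p$-spaces, $1<p<\infty$, we get $\kappa=2^{1/p}$. In the setting of [4] and [6] our results give the following.

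**Corollary 5.** *Let $A,B$ be JB-algebras, for example the self-adjoint parts of arbitrary $C^*$-algebras. Let $T\colon A_+\to B_+$ be an $\varepsilon$-FM map with asymptotically dense range. Then there is a unique bounded positive linear map $L\colon A\to B$ such that*
$$
\|Ta-La\|\le\varepsilon\qquad(a\in A_+).
$$
*Moreover,*
$$
\|T(a+b)-Ta-Tb\|\le3\varepsilon\qquad(a,b\in A_+).
$$
*Both constants are optimal, even for bijections. If $A$ is unital, the same holds with the domain $A_+$ replaced by the cone $A_{++}$ of positive invertible elements.*

Some hypothesis on the range is necessary. The map $s\mapsto(s,\min\{s,1\})$ from $[0,\infty)$ into $[0,\infty)^2$, with the maximum norm, is a nonadditive FM map.

**Sources of the method.** The supremum defining $|\cdot|_C$ appears in [4, Corollary 2.2], where it is shown to equal the norm distance in a JB-algebra. That formula builds on [1, Lemma 2.6]. Testing a map against distant points in a smooth direction is a classical device from the theory of isometries, going back to Figiel [2]. A JB-algebra version is [4, Lemma 3.1], and our Lemma 7 is a one-sided variant of it.

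We apply this device to a sublinear functional attached to the cone, and then telescope along products in the semigroup. No algebraic structure on $Y$ is needed. We also do not pass through approximate isometries, which is why the constants come out sharp.

## 2. The seminorm of a cone

Let $\mathcal F$ be the family of nonzero subspaces spanned by finite subsets of $C$. It is directed by inclusion, and its union is $E$.

A *test triple* $(F,w,\varphi)$ consists of a subspace $F\in\mathcal F$, a point $w\in C\cap F$ at which the restriction of the norm to $F$ is differentiable, and the derivative $\varphi\in F^*$ of that restriction at $w$. A convex function has only one subgradient at a point of differentiability. Hence
$$
\chi\in F^*,\quad\|\chi\|\le1,\quad\chi(w)=\|w\|\quad\Longrightarrow\quad\chi=\varphi.\tag{2}
$$

**Lemma 6.** *There is a sublinear functional $q\colon E\to\mathbb R$ such that*
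$$
q(u-v)=\sup_{w\in C}\bigl(\|u+w\|-\|v+w\|\bigr)\qquad(u,v\in C).\tag{3}
$$
*It has the following properties.*

(a) *We have $q\le\|\cdot\|$ on $E$, with equality on $C$. Consequently $|z|_C=\max\{q(z),q(-z)\}$ is a seminorm on $E$ with the same two properties.*

(b) *Let $Z\subset E$ be finite and let $z\in\operatorname{span}Z$. Then $q(z)=\sup\varphi(z)$ and $|z|_C=\sup|\varphi(z)|$, where the suprema are over all test triples $(F,w,\varphi)$ with $Z\subset F$.*

*Proof.* Fix $F\in\mathcal F$ and put $C_F=C\cap F$. This cone contains a basis of $F$. So $F=C_F-C_F$, and the interior $\Omega$ of $C_F$ in $F$ is nonempty. By convexity, $\Omega$ is dense in $C_F$.

By Rademacher's theorem, the norm of $F$ is differentiable almost everywhere. Thus test triples with first entry $F$ exist, and
$$
q_F(z)=\sup\{\varphi(z):(F,w,\varphi)\text{ is a test triple}\}
$$
defines a sublinear functional on $F$ with $q_F\le\|\cdot\|$. We claim that
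$$
q_F(u-v)=\sup_{w\in C_F}\bigl(\|u+w\|-\|v+w\|\bigr)\qquad(u,v\in C_F).\tag{4}
$$

If $(F,w,\varphi)$ is a test triple, then $\|u+tw\|-\|v+tw\|\to\varphi(u-v)$ as $t\to\infty$. This proves "$\le$".

Conversely, by Fubini's theorem, almost every $w\in\Omega$ has the following property: for almost every $s\in[0,1]$, the norm of $F$ is differentiable at the point $w+(1-s)v+su\in C_F$. For such $w$, the Lipschitz function $s\mapsto\|w+(1-s)v+su\|$ has derivative at most $q_F(u-v)$ almost everywhere. Integration gives
$$
\|u+w\|-\|v+w\|\le q_F(u-v).
$$
By density this holds for all $w\in C_F$, and (4) follows.

By (4), $q_F\le q_{F'}$ on $F$ whenever $F\subset F'$. So $q(z)=\lim_Fq_F(z)$ exists as a bounded increasing limit. It is sublinear, it is at most $\|z\|$, and it satisfies (3). By monotonicity, $q(z)$ is also the supremum of $q_F(z)$ over the subspaces $F\supset Z$, which gives (b). Finally, for $u\in C$, formula (3) gives
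$$
q(u)=q(2u-u)\ge\|3u\|-\|2u\|=\|u\|.\qquad\blacksquare
$$

Since the seminorm agrees with the norm on $C$, we have
$$
\bigl|\,\|u\|-\|v\|\,\bigr|\le|u-v|_C\qquad(u,v\in C).\tag{5}
$$

**Lemma 7.** *Let $(F,w,\varphi)$ be a test triple. Suppose that $y_n\in C$ and $t_n\to\infty$ satisfy*
$$
\|y_n\|/t_n\to\|w\|\qquad\text{and}\qquad\limsup_n q(y_n/t_n-w)\le0.\tag{6}
$$
*Then*
$$
\|u+y_n\|-\|y_n\|\to\varphi(u)\qquad\text{for every }u\in C\cap F.
$$
*Condition (6) holds if $|y_n/t_n-w|_C\to0$, and in particular if $y_n/t_n\to w$ in norm.*

*Proof.* By the Hahn–Banach theorem and Lemma 6(a), there are linear functionals $\psi_n,\psi_n'\le q$ on $E$ with
$$
\psi_n(y_n)=\|y_n\|,\qquad\psi_n'(u+y_n)=\|u+y_n\|.
$$
They have norm at most one, so
$$
\psi_n(u)\le\|u+y_n\|-\|y_n\|\le\psi_n'(u).\tag{7}
$$
Let $(\chi_n)$ be either of these two sequences of functionals. Then $\chi_n(y_n)\ge\|y_n\|-2\|u\|$. Since $\chi_n\le q$,
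$$
\|w\|\ge\chi_n(w)\ge\frac{\|y_n\|-2\|u\|}{t_n}-q(y_n/t_n-w).
$$
Thus $\chi_n(w)\to\|w\|$. By (2), every cluster point of the bounded sequence $(\chi_n|_F)$ in the finite-dimensional space $F^*$ equals $\varphi$. Hence both outer terms in (7) tend to $\varphi(u)$.

The last assertion follows from (5) and $q\le|\cdot|_C\le\|\cdot\|$. ∎

## 3. The Fischer–Muszély equation

We write $\alpha\approx_\delta\beta$ for $|\alpha-\beta|\le\delta$. The optimality assertions in Theorems 1 and 4 are proved in Section 5.

### Proof of Theorem 1

Put $p(a)=\|Ta\|$.

*Step 1: left multiplication moves the values of $T$ by a bounded amount.* We show that
$$
|T(bx)-Tx|_C\le p(b)+3\varepsilon\qquad(b,x\in S).\tag{8}
$$
For every $s\in S$, associativity and the triangle inequality give
$$
\|T(bx)+Ts\|\approx_\varepsilon p(bxs)\approx_\varepsilon\|Tb+T(xs)\|\approx_{p(b)}p(xs)\approx_\varepsilon\|Tx+Ts\|.
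$$
Let $(F,w,\varphi)$ be a test triple with $T(bx),Tx\in F$. Choose $s_n\in S$ and $t_n\to\infty$ with $Ts_n/t_n\to w$. Put $s=s_n$ and subtract $\|Ts_n\|$ from both ends of the chain. Lemma 7 then gives
$$
|\varphi(T(bx))-\varphi(Tx)|\le p(b)+3\varepsilon .
$$
Now (8) follows from Lemma 6(b).

*Step 2: telescoping.* Fix $a_1,\dots,a_k\in S$ and put $c=a_1\cdots a_k$. Let $(F,w,\varphi)$ be a test triple with $Ta_1,\dots,Ta_k,Tc\in F$. Choose $x_n\in S$ and $t_n\to\infty$ with $Tx_n/t_n\to w$.

Let $b$ be a fixed element of $S$ or the empty product. By (8), and trivially for the empty product,
$$
|T(bx_n)/t_n-w|_C\to0 .
$$
So Lemma 7 applies to $y_n=T(bx_n)$. For every $a\in S$ with $Ta\in F$ it gives $\|Ta+T(bx_n)\|-p(bx_n)\to\varphi(Ta)$. Therefore
$$
\limsup_n\bigl|\,p(abx_n)-p(bx_n)-\varphi(Ta)\,\bigr|\le\varepsilon.\tag{9}
$$
Apply (9) with $a=a_i$ and $b=a_{i+1}\cdots a_k$, and add over $i=1,\dots,k$. The sum telescopes, and we get
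$$
\limsup_n\Bigl|\,p(cx_n)-p(x_n)-\sum_{i=1}^k\varphi(Ta_i)\,\Bigr|\le k\varepsilon .
$$
On the other hand, (9) with $a=c$ and $b$ empty reads
$$
\limsup_n\bigl|\,p(cx_n)-p(x_n)-\varphi(Tc)\,\bigr|\le\varepsilon .
$$
Hence $|\varphi(Tc-\sum_iTa_i)|\le(k+1)\varepsilon$. Lemma 6(b) now gives the estimate in the theorem.

Taking $\varepsilon=0$ and $k=2$, we see that an FM map with asymptotically dense range satisfies $|T(ab)-Ta-Tb|_C=0$. Conversely, this identity implies the FM equation, by (5). ∎

### Proof of Theorem 2

Theorem 1 shows that statement 1 implies statement 2, and statement 3 is a special case of statement 2.

Suppose that $C$ is not separating, and choose $u\ne v$ in $C$ with $|u-v|_C=0$. By (5), $\|u\|=\|v\|$, and this number is nonzero because $u\ne v$. Let $T\colon C\to C$ exchange $u$ and $v$ and fix all other points. Then $|Tx-x|_C=0$ for every $x\in C$, so (5) gives
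$$
\|T(a+b)\|=\|a+b\|=\|Ta+Tb\|\qquad(a,b\in C).
$$
Thus $T$ is a bijective FM map. Comparing norms shows that $2u\notin\{u,v\}$. Hence $T(2u)=2u\ne2v=2Tu$, and statement 3 fails. ∎

### Proof of Theorem 3

A bounded additive map is zero. So at most one additive map lies at bounded distance from a given map.

(a) Write $\kappa=\kappa(C)$. Theorem 1 with $k=2$ gives
$$
\|T(ab)-Ta-Tb\|\le3\kappa\varepsilon.\tag{10}
$$
We use Hyers's construction [7]. By (10), consecutive terms of the sequence $2^{-n}T(a^{2^n})$ differ by at most $3\kappa\varepsilon2^{-n-1}$. The sequence therefore has a limit $La\in\overline C$. Since $(ab)^{2^n}=a^{2^n}b^{2^n}$, (10) also shows that $L$ is additive.

Now apply Theorem 1 with $k=2^n$ and all $a_i=a$:
$$
\|2^{-n}T(a^{2^n})-Ta\|\le(1+2^{-n})\kappa\varepsilon .
$$
Letting $n\to\infty$ gives $\|La-Ta\|\le\kappa\varepsilon$.

(b) There is $z\in E$ with $\|z\|>K|z|_C$. After scaling we may assume that $|z|_C\le\varepsilon$ and $\|z\|>K\varepsilon$. Write $z=u-v$ with $u,v\in C$, and put $\theta(s)=\min\{s,1\}$. On $C\times[0,\infty)$ define
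$$
L(x,s)=x+sv,\qquad T(x,s)=L(x,s)+\theta(s)z=x+(s-\theta(s))v+\theta(s)u .
$$
The map $T$ is continuous and takes values in $C$. It is onto because $T(x,0)=x$.

Since $L$ is additive and $|\theta(s+s')-\theta(s)-\theta(s')|\le1$, we have $|T(a+b)-Ta-Tb|_C\le\varepsilon$ for all $a,b$. By (5), $T$ is an $\varepsilon$-FM map. The only additive map at bounded distance from $T$ is $L$, and that distance is $\|z\|>K\varepsilon$. ∎

## 4. The midpoint equation

### Proof of Theorem 4

Write $a\circ b=(a+b)/2$. Two applications of (1) show that
$$
a+b=a'+b'\quad\Longrightarrow\quad\|Ta+Tb\|\approx_{4\varepsilon}\|Ta'+Tb'\|.\tag{11}
$$

*Step 1: a one-sided estimate.* Let $a,b,x\in D$. Since $(a\circ b)+x=(a\circ x)+(b\circ x)$, we obtain from (11), the triangle inequality and (1) that
$$
\begin{aligned}
\|T(a\circ b)+Tx\|&\le\|T(a\circ x)\|+\|T(b\circ x)\|+4\varepsilon\\
&\le\tfrac12\|Ta+Tx\|+\tfrac12\|Tb+Tx\|+6\varepsilon .
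\end{aligned}
$$
Take a test triple $(F,w,\varphi)$ with $Ta,Tb,T(a\circ b)\in F$. Choose $x_n\in D$ and $t_n\to\infty$ with $Tx_n/t_n\to w$. Put $x=x_n$, subtract $\|Tx_n\|$ from both sides, and apply Lemma 7. This gives
$$
\varphi(T(a\circ b))\le\tfrac12\varphi(Ta+Tb)+6\varepsilon .
$$
By Lemma 6(b),
$$
q\bigl(2T(a\circ b)-Ta-Tb\bigr)\le12\varepsilon\qquad(a,b\in D).\tag{12}
$$

*Step 2: the two-sided estimate.* Fix $a,b\in D$ and put $c=a\circ b$. Take $(F,w,\varphi)$, $x_n$ and $t_n$ as in Step 1, and put
$$
y_n=T(a\circ x_n),\qquad y_n'=T(b\circ x_n).
$$
By (1), $2\|y_n\|/t_n\to\|w\|$. By (12) for the pair $(a,x_n)$ and the sublinearity of $q$,
$$
q\Bigl(\frac{2y_n}{t_n}-w\Bigr)\le\frac{12\varepsilon}{t_n}+\Bigl\|\frac{Ta+Tx_n}{t_n}-w\Bigr\|\longrightarrow0 .
$$
So $(y_n)$ satisfies (6) with $t_n/2$ in place of $t_n$. The same is true of $(y_n')$.

We have $c+(a\circ x_n)=a+(b\circ x_n)$ and $c+(b\circ x_n)=b+(a\circ x_n)$. By (11),
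$$
\|Tc+y_n\|\approx_{4\varepsilon}\|Ta+y_n'\|,\qquad\|Tc+y_n'\|\approx_{4\varepsilon}\|Tb+y_n\|.
$$
Add these two relations and subtract $\|y_n\|+\|y_n'\|$ from both sides. Lemma 7 then gives
$$
|\varphi(2Tc-Ta-Tb)|\le8\varepsilon .
$$
Lemma 6(b) completes the proof. ∎

## 5. Optimality in Theorems 1 and 4

Let $Y=\mathbb R^2$ with the maximum norm, and let $C$ be $[0,\infty)^2$, $(0,\infty)^2$ or $\mathbb R^2$. Taking $w=(t,1)$ and $w=(1,t)$ with $t$ large shows that $|\cdot|_C=\|\cdot\|$. Put
$$
W=\{(s,t):0<t\le s\},\qquad h=(0,1),\qquad a=(2,1).
$$
The set $W$ is closed under addition, and on $W$ the norm is the first coordinate.

Let $T\colon C\to C$ be a product of finitely many disjoint transpositions, each exchanging two points of $W$ that differ by $h$. Then
$$
\|Tx\|=\|x\|\quad\text{and}\quad\|Tx+Ty\|\approx_1\|x+y\|\qquad(x,y\in C).
$$
The second relation follows from the triangle inequality if at least one of $x,y$ is fixed by $T$. If both are moved, then $x+y$ and $Tx+Ty$ lie in $W$ and have the same first coordinate, so their norms are equal. Consequently $T$ is a bijective $1$-FM map, and it satisfies (1) with $\varepsilon=\frac12$.

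**Theorem 1.** Given $k\ge2$, use the transpositions $a\leftrightarrow a+h$ and $ka\leftrightarrow ka-h$. Then
$$
T(ka)-kTa=-(k+1)h,
$$
so the constant $k+1$ is attained. The only additive map at bounded distance from this $T$ is the identity, and that distance is $1$.

**Theorem 4.** Use the transpositions $a\leftrightarrow a+h$, $2a\leftrightarrow2a-h$ and $3a\leftrightarrow3a+h$. Then
$$
T(2a)-\tfrac12\bigl(Ta+T(3a)\bigr)=-2h,
$$
which has norm $2=4\varepsilon$.

Rescaling gives examples for every $\varepsilon>0$.

## 6. Particular cones

Part (c) of the next proposition is [4, Corollary 2.2]. We include a short proof based on Lemma 6.

**Proposition 8.** *Let all spaces below be nonzero.*

(a) *If $C=Y$, then $\kappa(C)=1$.*

(b) *If $C$ is the positive cone of an Archimedean order unit space with its order unit norm, then $\kappa(C)=1$.*

(c) *If $C$ is the positive cone of a JB-algebra, then $\kappa(C)=1$.*

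(d) *Let $M$ be a von Neumann algebra of dimension at least two with a faithful normal semifinite trace $\tau$, and let $1<p<\infty$. Then $\kappa(L^p(M,\tau)_+)=2^{1/p}$.*

(e) *If $C$ is the positive cone of a smooth Banach lattice, then $\kappa(C)\le2$.*

(f) *For a unitarily invariant norm on $M_n(\mathbb C)$, $n\ge2$, the positive semidefinite cone is separating if and only if the norm is not a multiple of the trace norm.*

*Proof.* (a) Take $w=-v$ in the definition of $|u-v|_C$.

(b) Let $e$ be the order unit, let $u,v\in C$, and put $r=|u-v|_C$. Taking $w=\|v\|e-v$ gives $\bigl\|u-v+\|v\|e\bigr\|\le\|v\|+r$. Hence $u-v\le re$. By symmetry $v-u\le re$, so $\|u-v\|\le r$.

(c)–(e) Write $z=z_+-z_-$, with the usual positive and negative parts. If $z_+\ne0$, then
$$
\|tz_++z_-\|-t\|z_+\|\to0\qquad(t\to\infty).\tag{13}
$$
The reason depends on the case.

* In (c), functional calculus gives $\|tz_++z_-\|=\max\{t\|z_+\|,\|z_-\|\}$.
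* In (d), $\|tz_++z_-\|^p=t^p\|z_+\|^p+\|z_-\|^p$.
* In (e), the function $s\mapsto\|z_++sz_-\|$ is even and differentiable at $0$, so its derivative there vanishes.

Take $u=z_+$, $v=z_-$ and $w=tz_+$ in (3). By (13), $|z|_C\ge\|z_+\|$, and this is trivial if $z_+=0$. Applying the same argument to $-z$ gives
$$
|z|_C\ge\max\{\|z_+\|,\|z_-\|\}.
$$
In each case the norm is monotone on $C$, so $\|z_\pm+w\|-\|z_\mp+w\|\le\|z_\pm\|$ for $w\in C$. Therefore
$$
|z|_C=\max\{\|z_+\|,\|z_-\|\}.
$$
In (c) this maximum equals $\|z\|$, and in (e) it is at least $\|z\|/2$. In (d) we have $\|z\|^p=\|z_+\|^p+\|z_-\|^p\le2|z|_C^p$. Equality holds for the difference of two positive unit vectors with orthogonal supports.

(f) The kernel $N$ of $|\cdot|_C$ is a real subspace of the Hermitian matrices. It is invariant under unitary conjugation, and by Lemma 6(a) it contains no nonzero scalar matrix.

Suppose that $0\ne z\in N$. Then $z$ has orthonormal eigenvectors $\xi,\eta$ with eigenvalues $\lambda\ne\mu$. Let $U$ be the unitary that exchanges $\xi$ and $\eta$ and fixes their orthogonal complement. Writing $P_\xi,P_\eta$ for the corresponding rank-one projections, we get
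$$
z-UzU^*=(\lambda-\mu)(P_\xi-P_\eta)\in N .
$$
By unitary invariance, $N$ contains the difference of any two orthogonal rank-one projections. So each positive matrix $a$ is congruent modulo $N$ to $(\operatorname{tr}a)P$ for some rank-one projection $P$. By (5), $\|a\|=\|P\|\operatorname{tr}a$, and $\|P\|$ does not depend on $P$. By the polar decomposition, the norm is a multiple of the trace norm.

Conversely, for the trace norm we have $|z|_C=|\operatorname{tr}z|$, which is not a norm. ∎

By Theorem 2, a surjective FM map from any semigroup onto any of the cones in (a)–(e) is additive. Case (a) extends Tabor's theorem from groups to semigroups, and Theorem 1 supplies the optimal estimate $\|T(ab)-Ta-Tb\|\le3\varepsilon$ there. By (f), among unitarily invariant matrix norms, additivity fails only for multiples of the trace norm.

### Proof of Corollary 5

We may assume that $B\ne\{0\}$. By Proposition 8(c), $|\cdot|_{B_+}=\|\cdot\|$. Theorem 1 gives the bound $3\varepsilon$. Theorem 3 gives a unique additive map $L$ on the domain of $T$ with $\|Ta-La\|\le\varepsilon$, and its values lie in $B_+$.

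It remains to extend $L$, which is standard (compare [4, §4]). Every element of $A$ is a difference of two elements of the domain. So $L$ extends uniquely to an additive, hence $\mathbb Q$-linear, map $A\to B$. This map is positive. When the domain is $A_{++}$, positivity follows by letting $n\to\infty$ in $La+\frac1nLe=L(a+\frac1ne)\ge0$, for $a\in A_+$.

For $a\in A_+$, real $t$ and rationals $r\le t\le r'$, we have
$$
0\le L(ta)-rLa\le(r'-r)La .
$$
Hence $L(ta)=tLa$, and $L$ is real-linear.

If $L$ were unbounded, there would be $a_n\in A_+$ with $\|a_n\|\le1$ and $\|La_n\|\ge n2^n$. Then $a=\sum_n2^{-n}a_n$ would satisfy $\|La\|\ge n$ for every $n$, which is impossible.

The first example in Section 5, with $k=2$, shows that both constants are attained by a bijection on the positive cone, or the positive invertible cone, of the $C^*$-algebra $\mathbb C^2$. ∎

**Remark.** The main theorem of [6] is recovered as follows. Let $T$ be a bijective FM map between the positive cones of unital $C^*$-algebras. By Corollary 5 with $\varepsilon=0$, it extends to a linear order isomorphism $L$ between the self-adjoint parts. The element $Le$ is an order unit and hence invertible. Then $(Le)^{-1/2}L(\cdot)(Le)^{-1/2}$ is a unital linear order isomorphism, so its complex-linear extension is a Jordan $*$-isomorphism by Kadison's theorem [8, Corollary 5].

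## References

1. Y. Dong, L. Li, L. Molnár and N.-C. Wong, *Transformations preserving the norm of means between positive cones of general and commutative $C^*$-algebras*, J. Operator Theory **88** (2022), 365–406.
2. T. Figiel, *On non linear isometric embeddings of normed linear spaces*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. **16** (1968), 185–188.
3. P. Fischer and Gy. Muszély, *On some new generalizations of the functional equation of Cauchy*, Canad. Math. Bull. **10** (1967), 197–205.
4. O. Hatori and S. Oi, *Surjective Fischer–Muszély maps on positive cones of JB-algebras*, arXiv:2609.19668 (2026).
5. D. Hirota, *The Cauchy equation and norm additive mappings between positive cones of commutative $C^*$-algebras*, J. Math. Anal. Appl. **561** (2026), 130606.
6. D. Hirota and J. Oppekepenguin, *On the Fischer–Muszély equation for the positive cones of $C^*$-algebras*, arXiv:2606.28665 (2026).
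7. D. H. Hyers, *On the stability of the linear functional equation*, Proc. Nat. Acad. Sci. U.S.A. **27** (1941), 222–224.
8. R. V. Kadison, *A generalized Schwarz inequality and algebraic invariants for operator algebras*, Ann. of Math. (2) **56** (1952), 494–503.
9. N. Shibata and T. Miura, *Norm additive mappings between the positive cones of continuous function algebras*, arXiv:2604.26540 (2026).
10. J. Tabor, *Stability of the Fischer–Muszély functional equation*, Publ. Math. Debrecen **62** (2003), 205–211.
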